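# Characteristic polynomials of symmetric matrices over number fields

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $k$ be a field of characteristic zero. If $k=\mathbf R$, a monic polynomial is the characteristic polynomial of a symmetric matrix exactly when its roots are real. Over $\mathbf Q$ this condition is not sufficient, as $X^2-3$ shows. This leads to a classical problem.

**Question 1.** Which monic polynomials $f\in k[X]$ are characteristic polynomials of symmetric matrices with entries in $k$?

Krakowski [Kr 58] showed that every totally real algebraic number is an eigenvalue of some symmetric rational matrix. Bender [B 68] answered Question 1 over number fields when $f$ has a factor of odd degree: in that case only the real places impose conditions. We answer it for all polynomials over all number fields (see th. 7.1).

**Theorem.** *Let $k$ be a number field, and let $f\in k[X]$ be monic of degree $n$, with irreducible factors $f_1,\dots,f_r$. Then $f$ is the characteristic polynomial of a symmetric matrix over $k$ if and only if the following conditions hold:*

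(i) *at every real place of $k$, all the roots of $f$ are real;*

(ii) *if $n\equiv 2 \pmod 4$, then $-1$ is the product of a square and of norms from the fields $k[X]/(f_i)$;*

(iii) *if $n=4$, there is no place $v$ with $k_v=\mathbf Q_2$ such that $k_v[X]/(f)$ is a field without a quadratic subfield.*

In particular (see cor. 7.2):

**Corollary.** *If $n\ne4$ and $n\not\equiv2\pmod 4$, then every monic rational polynomial of degree $n$ with real roots is the characteristic polynomial of a symmetric rational matrix. This is false in every other degree.*

Condition (ii) is global, and in §8 we show that it cannot be replaced by its local analogues.

Symmetric matrices are the self-adjoint operators of the form $\langle1,\dots,1\rangle$, so Question 1 is a special case of the following one.

**Question 2.** Which quadratic spaces have a self-adjoint operator with a given characteristic polynomial?

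This is the existence problem for rational orbits of $SO(q)$ on self-adjoint operators, which appears in arithmetic invariant theory [BG 14], [BGW 15]. We answer it over number fields in th. 6.1. Apart from a condition on the determinant and the local conditions, the only obstruction comes from an explicit finite group. The stabilizer of a generic operator in $\mathrm{Spin}(q)$ is finite and non-abelian when $n\geq 3$, and as a group with Galois action it is usually not supersolvable. Hence the theorems of Borovoi [Bo 96] and Harpaz–Wittenberg [HW 20] on rational points of homogeneous spaces do not apply directly.

The translation of these questions into the language of scaled trace forms is classical. Such forms are studied over number fields in [W 86], [Sch 87] and [K 92], and norms modulo squares in [LW 92]. Bender returned to Question 1 in [B 74] and, with Herzberg, in [BH 74]. We have not been able to consult these papers. We claim no priority for the cases $n\le4$, for the necessity of (i)–(iii), or for the fact that the Hasse principle can fail. The analogue of Question 2 for isometries is treated by Milnor [M 69] over local fields and by Bayer-Fluckiger [BF 15] over global fields. As in [BF 15], we correct Hasse invariants two at a time. The use of auxiliary primes, with the last invariant controlled by reciprocity, is a device from the theory of embedding problems (see [NSW 08], Chapter IX).

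Sections 1–3 work over any field of characteristic zero. They describe how the Hasse invariant of a scaled trace form varies, and introduce a group of "elementary" scaling factors. Sections 4 and 5 show that over local fields these factors suffice to reach the forms we need. Section 6 answers Question 2, section 7 answers Question 1, and section 8 contains the counterexample.

## §1. Self-adjoint operators and trace forms

Let $K$ be a field of characteristic zero. Quadratic spaces are non-degenerate. For $q\simeq\langle a_1,\dots,a_n\rangle$, set
$$\det(q)=\prod a_i,\qquad \mathrm{disc}(q)=(-1)^{n(n-1)/2}\det(q),\qquad w(q)=\sum_{i<j}(a_i,a_j).$$
The first two invariants lie in $K^*/K^{*2}$ and the last in $\mathrm{Br}_2(K)$. We write $I_n=\langle1,\dots,1\rangle$. For the classification of forms over local fields and number fields, see [L 05].

Let $A$ be an étale $K$-algebra of rank $n$, with trace $\mathrm{Tr}$ and norm $N$. It is a product of fields, which we call its *factors*. For $\lambda\in A^*$ set
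$$q_\lambda(x,y)=\mathrm{Tr}(\lambda xy).$$
If $f=\prod f_i^{m_i}$ with the $f_i$ monic, irreducible and distinct, set $A_f=\prod\,(K[X]/(f_i))^{m_i}$.

**Proposition 1.1.** *A quadratic space $q$ has a self-adjoint operator with characteristic polynomial $f$ if and only if $q\simeq q_\lambda$ for some $\lambda\in A_f^*$.*

**Proof.** Multiplication by $X$ on $A_f$ is self-adjoint for $q_\lambda$ and has characteristic polynomial $f$.

For the converse we use induction on the dimension. Let $t$ be self-adjoint with characteristic polynomial $f$, and let $W$ be a minimal non-zero $t$-stable subspace. We may identify $W$ with $L=K[X]/(f_i)$ for some $i$. The restriction of $q$ to $W$ is either non-degenerate or zero.

In the first case $q(x,y)=q(xy,1)=\mathrm{Tr}_{L/K}(\lambda xy)$ on $W$ for some $\lambda\in L^*$, and we apply the induction hypothesis to $W^\perp$.

In the second case $t$ induces a self-adjoint operator on $W^\perp/W$ with characteristic polynomial $f/f_i^2$. The space $q$ is the orthogonal sum of $W^\perp/W$ and a hyperbolic space of dimension $2[L:K]$. The latter is the form $q_{(1,-1)}$ on $L\times L$. ∎

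**Lemma 1.2.**

(a) *We have $\det(q_\lambda)=N(\lambda)\det(q_1)$.*

(b) *There exists $\lambda\in A^*$ such that $q_\lambda$ has Witt index $[n/2]$.*

(c) *If $q$ has even dimension and $a\in K^*$, then $w(aq)=w(q)+(a,\mathrm{disc}(q))$.*

**Proof.** Parts (a) and (c) follow from the definitions. For (b), write $A=K[\theta]$, and let $g$ be the minimal polynomial of $\theta$. By Euler's formula, $\mathrm{Tr}(\theta^j/g'(\theta))=0$ for $0\le j\le n-2$. Hence for $\lambda=1/g'(\theta)$ the span of the $\theta^j$ with $j<[n/2]$ is totally isotropic. ∎

## §2. The variation of the Hasse invariant

Let $\Gamma_K=\mathrm{Gal}(\overline K/K)$ and $\Omega=\mathrm{Hom}_K(A,\overline K)$. Let $P$ be the $\Gamma_K$-module of subsets of $\Omega$, with symmetric difference as addition. It carries the perfect pairing
$$I\cdot J=|I\cap J| \bmod 2.$$
Let $M\subset P$ be the submodule of subsets of even cardinality. Its dual is $M'=P/\{\emptyset,\Omega\}$.

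Identifying $P$ with $\mu_2(A\otimes\overline K)$, we obtain
$$H^1(K,P)=A^*/A^{*2}.$$
We denote this group by $V$, and the kernel of $N:V\to K^*/K^{*2}$ by $V_0$. The image of $\xi\in H^1(K,M)$ in $V$ is denoted by $\bar\xi$. The exact sequence $0\to M\to P\to\mathbf Z/2\to0$ shows that these images make up $V_0$. By Shapiro's lemma, the cup product on $V$ is
$$b(x,y)=\mathrm{Cor}_{A/K}(x,y)\in\mathrm{Br}_2(K).$$

**Proposition 2.1.** *For $\lambda\in A^*$ and $x,y\in V_0$, we have*
$$w(q_{\lambda xy})+w(q_{\lambda x})+w(q_{\lambda y})+w(q_\lambda)=b(x,y).$$

**Proof.** Multiplication embeds $M$ in $SO(q_\lambda)(\overline K)$. The twist of $q_\lambda$ by $\xi\in H^1(K,M)$ is $q_{\lambda\bar\xi}$. The connecting map $\Delta$ of
$$1\to\mu_2\to\mathrm{Spin}(q_\lambda)\to SO(q_\lambda)\to1$$
sends a twisted form $q'$ to $w(q')+w(q_\lambda)$ (Springer [Sp 59]).

The lifts of $I,J\in M$ to the spin group are products of vectors of an orthonormal basis, so their commutator is $(-1)^{I\cdot J}$. For a central extension of a Galois module, one has
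$$\Delta(\xi+\eta)-\Delta(\xi)-\Delta(\eta)=\pm\,\xi\cup\eta,$$
where the cup product is taken with respect to the commutator pairing (Zarhin; see [PR 12], §2). Apply this to classes with $\bar\xi=x$ and $\bar\eta=y$. ∎

## §3. Elementary classes

Let $E\subset\overline K$ be a finite extension of $K$, let $I\subset\Omega$ be stable under $\Gamma_E$, and let $z\in E^*$. Denote by $z\otimes I$ the image of the class of $z$ under the map $H^1(E,\mathbf Z/2)\to H^1(E,P)$ induced by $1\mapsto I$. Set
$$c_E(z,I)=\mathrm{Cor}_{E/K}(z\otimes I)\in V.$$
Concretely, $I$ determines a decomposition $A\otimes E=B\times B'$ with $B$ of rank $|I|$ over $E$, and $c_E(z,I)$ is the norm of $(z,1)$ from $A\otimes E$ to $A$.

If $|I|$ is even, the same construction gives a class in $H^1(K,M)$. We call a sum of such classes *elementary*, and we denote by $U=U(A/K)\subset V_0$ the image of the group of elementary classes.

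**Lemma 3.1.**

(a) *If $n$ is even, then $U$ contains the image of $K^*$.*

(b) *Let $L$ be a factor of $A$ and let $K\subset F\subset L$. Then $U(L/F)\subset U(A/K)$, where elements of $L^*$ are extended by $1$ on the other factors.*

(c) *Let $i\ne j$ be two homomorphisms $A\to E$, and let $z\in E^*$. Then $y=c_E(z,\{i,j\})$ lies in $U$, and $b(y,x)=\mathrm{Cor}_{E/K}(z,\,i(x)j(x))$ for all $x\in V$.*

**Proof.** For (a), take $E=K$ and $I=\Omega$. For (b), note that $L\otimes_FE$ is a direct factor of $A\otimes_KE$ for every extension $E/F$. Part (c) is the projection formula. ∎

**Lemma 3.2.** *If $A$ has a factor of odd degree, or if $n=4$, then $U=V_0$.*

**Proof.** Let $x\in A^*$ with $N(x)=t^2$, where $t\in K^*$.

Suppose that $L$ is a factor of odd degree, and let $\Omega_L\subset\Omega$ be its set of embeddings. Let $E$ be any factor of $A$, embedded in $\overline K$, and let $j:A\to E$ be the projection. The set $\{j\}+\Omega_L$ has even cardinality. The class $c_E(j(x),\{j\}+\Omega_L)$ is the product of $j(x)$, placed in the factor $E$, and of $N_{E/K}(j(x))$, placed in the factor $L$. Since $N(x)$ is a square, the product of these classes over all the factors $E$ is the class of $x$.

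Suppose that $n=4$. Let $x_1,\dots,x_4$ be the images of $x$ in $\overline K$, and let $e_1,\dots,e_4$ be their elementary symmetric functions. Set $z_{\{i,j\}}=x_ix_j+t$. Expanding, and using $t^2=e_4$, we find
$$\prod_{j\ne i}z_{\{i,j\}}=x_i\cdot t\,(te_1+e_3).$$
After replacing $(x,t)$ by $(xu^2,tN(u))$ for a general $u\in A^*$, we may assume that $te_1+e_3\neq0$.

Choose one subset $I$ in each $\Gamma_K$-orbit of two-element subsets of $\Omega$, and let $E_I$ be the fixed field of its stabilizer. The identity above says that $\prod_I c_{E_I}(z_I,I)$ is the class of $x$ times an element of $K^*$. Hence $x\in U$ by lemma 3.1 (a). ∎

## §4. Local fields

In this section and the next, $K$ is a finite extension of $\mathbf Q_p$. We identify $\mathrm{Br}_2$ of every such field with $\mathbf Z/2$, so that corestriction is the identity. If $E/L$ is a finite extension of $p$-adic fields, $z\in E^*$ and $u,u'\in L^*$, then
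$$(N_{E/L}(z),u)_L=(z,u)_E,\qquad (u,u')_E=[E:L]\,(u,u')_L.$$
The form $b$ is non-degenerate on $V$. If $C\subset V$ denotes the image of $K^*$, the first formula gives $V_0=C^\perp$.

**Lemma 4.1.** *Let $q$ be a quadratic space of dimension $n$, and let $\lambda\in A^*$ satisfy $\det(q_\lambda)=\det(q)$. Suppose that $b$ is not identically zero on $U\times U$, or that $n$ is even and $\mathrm{disc}(q)$ is not a square. Then $q\simeq q_{\lambda u}$ for some $u\in U$.*

**Proof.** The function $u\mapsto w(q_{\lambda u})$ is not constant on $U$. In the first case this follows from prop. 2.1, and in the second from lemmas 1.2 (c) and 3.1 (a). So it takes the value $w(q)$. Forms over $K$ are classified by dimension, determinant and Hasse invariant. ∎

**Proposition 4.2.** *Suppose that $p\ne2$, that $n$ is even, and that $\mathrm{disc}(q_\lambda)$ is a square. Then $q_{\lambda u}$ is hyperbolic for some $u\in U$.*

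**Proof.** If $A$ has a factor of odd degree, this follows from lemmas 1.2 and 3.2. So assume that all the factors have even degree.

The form $q_\lambda$ is the orthogonal sum of its restrictions to the factors. Suppose that one of these has non-square discriminant. Multiplying the corresponding component of $\lambda$ by a suitable element of $K^*$ then changes $w(q_\lambda)$, and we are done by lemma 3.1. Otherwise we can treat each factor separately. We may therefore assume that $A=L$ is a field, so that $V$ has order $4$.

There are a subfield $K\subset F\subset L$ with $[L:F]$ even and an element $u\in F^*$ that is not a square in $L$. Indeed, if the ramification index of $L/K$ is odd, take $F=K$ and a uniformizer. If it is even, take the maximal unramified subextension and a non-square unit. We have $u\in U$ and $b(u,u)=0$.

By lemma 1.2 (b) applied to $L/F$, there is $\mu\in L^*$ such that $\mathrm{Tr}_{L/F}(\mu xy)$ is hyperbolic. Then both $q_\mu$ and $q_{\mu u}$ are hyperbolic. Let $x\in V_0$ be the class of $\lambda/\mu$. If $x\in\{1,u\}$, then $q_\lambda$ is hyperbolic. If not, then $b(x,u)\neq0$, and prop. 2.1 gives $w(q_{\lambda u})\neq w(q_\lambda)$. So one of $q_\lambda$ and $q_{\lambda u}$ is hyperbolic. ∎

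## §5. Dyadic fields

Suppose now that $p=2$. Recall that $L^*/L^{*2}$ has dimension $[L:\mathbf Q_2]+2$ over $\mathbf F_2$ for every finite extension $L$ of $\mathbf Q_2$. Let us call $A/K$ *flexible* if $b$ is not identically zero on $U\times U$. By lemma 3.1 (b), this holds as soon as $L/F$ is flexible for some factor $L$ of $A$ and some field $K\subset F\subset L$.

**Theorem 5.1.** *Suppose that $n\ge3$ and that $8$ does not divide $n$. If $A/K$ is not flexible, then $K=\mathbf Q_2$, and $A$ is either a field of degree $6$ or a field of degree $4$ without a quadratic subfield.*

The proof uses three lemmas.

**Lemma 5.2.** *Let $L/F$ be an extension of dyadic fields.*

(a) *If $[L:F]$ is odd and greater than $1$, then $L/F$ is flexible.*

(b) *If $[L:F]=4$, then $L/F$ is flexible unless $F=\mathbf Q_2$ and $L$ has no quadratic subfield. In the excluded case $V_0=C$.*

**Proof.** In both cases $U=V_0=C^\perp$ by lemma 3.2.

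(a) We have $C\cap V_0=\{1\}$. So $b$ is non-degenerate on $V_0$, which has dimension $[L:\mathbf Q_2]-[F:\mathbf Q_2]>0$.

(b) Set $e=[F:\mathbf Q_2]$. Then $\dim V=4e+2$ and $\dim C\le e+2$. If $C^\perp$ is totally isotropic, then $\dim C\ge2e+1$. This forces $e=1$ and $\dim C=3$, and the latter means that $L$ has no quadratic subfield. In that case $C\subset V_0$ and both have dimension $3$. ∎

**Lemma 5.3.** *Let $L/K$ be a field extension of even degree $d$. Then $U(L/K)$ has more than $d$ elements.*

**Proof.** Let $G$ be the Galois group of a Galois closure of $L/K$, let $H$ be the subgroup fixing $L$, and let $H_1$ be a Sylow $2$-subgroup of $H$. Since $d$ is even, $H_1$ has index $2$ in some subgroup $H_2$ of $G$, and $H_2\cap H=H_1$. Let $B$ and $E$ be the fixed fields of $H_1$ and $H_2$. Then $B=LE$ is quadratic over $E$ and has odd degree over $L$.

As $B$ is a factor of $L\otimes E$ of rank $2$ over $E$, we have $N_{B/L}(z)\in U$ for all $z\in E^*$. Let $u\in U^\perp$. Then
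$$(z,N_{B/E}(u))_E=(z,u)_B=(N_{B/L}(z),u)_L=0$$
for all $z\in E^*$. So $N_{B/E}(u)$ is a square, and $u\in E^*B^{*2}$ by Hilbert's theorem 90.

Hence $(u,u')_B=0$ for all $u,u'\in U^\perp$, and $(u,u')_L=0$ because $[B:L]$ is odd. Thus $U^\perp$ is totally isotropic, and $|U|\ge|V|^{1/2}\ge2^{d/2+1}>d$. ∎

**Lemma 5.4.** *Let $F\subset L'\subset L$ be dyadic fields with $[L:L']=2$. Suppose that $L'/F$ has odd degree $\ell>1$, that it has no proper intermediate field, and that $(\ell,F)\ne(3,\mathbf Q_2)$. Then $L/F$ is flexible.*

**Proof.** We work inside an algebraic closure of $F$. Let $Z$ be the kernel of the norm $L'^*/L'^{*2}\to F^*/F^{*2}$. Its dimension is $(\ell-1)[F:\mathbf Q_2]\ge4$.

Let $D$ be the Galois closure of $L'/F$, with group $G$, and let $H=\mathrm{Gal}(D/L')$. The group $G$ is solvable and primitive of degree $\ell$. It is therefore the semidirect product of a normal subgroup of order $\ell$ and of $H$, and every character $H\to\{\pm1\}$ extends to $G$. So an element of $L'^*$ that is a square in $D$ lies in $F^*L'^{*2}$. As $\ell$ is odd, it follows that $Z$ injects into $D^*/D^{*2}$.

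Choose $g\in G$ outside $H$, and extend it to the algebraic closure. We claim that $a\mapsto a\,g(a)$ is injective from $Z$ to $D^*/D^{*2}$. Suppose that $a\,g(a)$ is a square in $D$. Then the class of $a$ in $D^*/D^{*2}$ is fixed by $H$ and $g$, which generate $G$. Hence $a\equiv a^\ell\equiv N_{L'/F}(a)\equiv1$ modulo $D^{*2}$, and $a$ is trivial in $Z$.

The field $E=D\cdot L\cdot g(L)$ has degree at most $4$ over $D$, so at most four square classes of $D$ become trivial in it. Hence there is $a\in Z$ such that $a\,g(a)$ is not a square in $E$. Choose $z\in E^*$ with $(z,a\,g(a))_E\ne0$.

Apply lemma 3.1 (c) to the inclusion $L\to E$ and to the restriction of $g$ to $L$. We obtain $y\in U(L/F)$ with $b(y,a)\neq0$. Finally $a\in U(L/L')\subset U(L/F)$ by lemma 3.1. ∎

**Proof of th. 5.1.** Suppose first that $A$ is not a field, and let $L$ be a factor of maximal degree $d$.

If $d=1$, then $U$ contains all the elements $(a,a,1,1,\dots)$ and $(1,a',a',1,\dots)$. Their pairing is $(a,a')$, so $A$ is flexible. If $d>1$ is odd, apply lemma 5.2 (a).

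If $d$ is even, let $E$ be a compositum of $L$ and of another factor, and let $i,j:A\to E$ be the corresponding homomorphisms. At most $[E:L]\le d$ square classes of $L$ become trivial in $E$. By lemma 5.3, some $u\in U(L/K)$ is not a square in $E$. Choose $z\in E^*$ with $(z,u)_E\neq0$. Then $b(c_E(z,\{i,j\}),u)\ne0$, so $A$ is flexible.

Suppose now that $A=L$ is a field. If $L/K$ has a subextension of index $4$, or of odd index greater than $1$, we conclude by lemma 5.2. Assume that it has neither.

Galois groups over $K$ are solvable, so a maximal proper subextension has prime power index. Since $8\nmid n$, a maximal proper subextension $L'$ of $L/K$ has index $2$. We have $L'\ne K$ because $n\ge3$. Let $F$ be a maximal proper subextension of $L'/K$. The degree $[L':F]$ is a prime power dividing $n/2$, and it is not $2$, so it is odd. By lemma 5.4, $L/K$ is flexible unless $K=\mathbf Q_2$ and $n=6$. ∎

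## §6. Number fields – a necessary and sufficient condition

Let $k$ be a number field, let $A$ be an étale $k$-algebra of rank $n$, and let $q$ be a quadratic space of dimension $n$ over $k$. Set $\delta=\mathrm{disc}(q)$.

If $q$ is a scaled trace form of $A$, then $\det(q)\det(q_1)\in N(A^*)k^{*2}$. We assume this condition, and we fix $\lambda\in A^*$ with $\det(q_\lambda)=\det(q)$. For $\xi$ in $H^1(k,M)$ or $H^1(k_v,M)$, we write
$$q[\xi]=q_{\lambda\bar\xi}.$$

Let $k'$ be the compositum of $k(\sqrt\delta)$ and of the splitting field of $A$, and let $G=\mathrm{Gal}(k'/k)$. We call an element $\sigma$ of $G$ or of $\Gamma_k$ *special* if $n$ is even, $M^\sigma=\{\emptyset,\Omega\}$, and $\sigma(\sqrt\delta)=-\sqrt\delta$. Define the finite group
$$\mathcal B=\ker\Big(H^1(G,M')\to\prod_{\sigma\ \text{not special}}H^1(\langle\sigma\rangle,M')\Big).$$
We regard it as a subgroup of $H^1(k,M')$. Let $\langle\ ,\ \rangle_v:H^1(k_v,M')\times H^1(k_v,M)\to\mathbf Z/2$ be the local duality pairing.

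Let $S$ be a finite set of places containing the archimedean and dyadic places, those that ramify in $k'$, those at which $\lambda$ is not a unit, and those at which $w(q)\ne0$.

**Theorem 6.1.** *There exists $\mu\in A^*$ with $q\simeq q_\mu$ if and only if there are classes $\xi_v\in H^1(k_v,M)$, for $v\in S$, such that $q[\xi_v]\simeq q$ over $k_v$ and*
$$\sum_{v\in S}\langle\chi,\xi_v\rangle_v=0\quad\text{for all }\chi\in\mathcal B.$$

By prop. 1.1, this answers Question 2. Before the proof, we recall some standard facts (see [NSW 08], Chapters VII and VIII).

For $p\notin S$, choose a place of $\overline k$ above $p$, a Frobenius element $\sigma_p$, and an element $\tau_p$ of the inertia group that acts non-trivially on the square root of a uniformizer. Evaluation at $\sigma_p$ identifies the unramified classes in $H^1(k_p,M)$ with $M/(\sigma_p-1)M$. The *residue* $\partial_p\xi=\xi(\tau_p)$ identifies the quotient by the unramified classes with $M^{\sigma_p}$. Moreover,
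$$\langle\chi,\xi\rangle_p=\begin{cases}\chi(\sigma_p)\cdot\xi(\tau_p)&\text{if $\chi$ is unramified,}\\ \chi(\tau_p)\cdot\xi(\sigma_p)&\text{if $\xi$ is unramified.}\end{cases}\tag{1}$$

For a finite set of places $\Sigma\supset S$, let $H_\Sigma\subset H^1(k,M')$ be the finite group of classes unramified outside $\Sigma$. The Poitou–Tate theorem gives the following statement.

**(PT)** *Let $\xi_v\in H^1(k_v,M)$ be given for $v\in\Sigma$, and let $I_p\in M^{\sigma_p}$ be given for $p\notin\Sigma$, with almost all $I_p$ empty. There is a class in $H^1(k,M)$ with localizations $\xi_v$ and residues $I_p$ if and only if*
$$\sum_{v\in\Sigma}\langle\chi,\xi_v\rangle_v+\sum_{p\notin\Sigma}\chi(\sigma_p)\cdot I_p=0\quad\text{for all }\chi\in H_\Sigma.$$

Let $k_\Sigma\supset k'$ be a finite Galois extension of $k$ through which cocycles representing the elements of $H_\Sigma$ factor. By Chebotarev's theorem, every element of $\mathrm{Gal}(k_\Sigma/k)$ is the restriction of $\sigma_p$ for infinitely many $p$, for a suitable choice of the place above $p$.

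**Lemma 6.2.** *Let $p\notin S$ and $\xi\in H^1(k_p,M)$.*

(a) *If $\xi$ is unramified, then $w(q[\xi])=0$.*

(b) *If $n$ is even and $\partial_p\xi=\Omega$, then $w(q[\xi])=0$ if and only if $\sigma_p$ fixes $\sqrt\delta$.*

(c) *If $\eta$ is unramified, then $w(q[\xi+\eta])=w(q[\xi])+\partial_p\xi\cdot\eta(\sigma_p)$.*

**Proof.** (a) The class $\lambda\bar\xi$ is represented by a unit and $A$ is unramified at $p$. So $q[\xi]$ contains a unimodular lattice.

(b) Let $\pi$ be a uniformizer. Then $\xi=\xi'+\pi\otimes\Omega$ with $\xi'$ unramified, and $q[\xi]\simeq\pi q[\xi']$. By (a) and lemma 1.2 (c), we have $w(q[\xi])=(\pi,\delta)$.

(c) This follows from (a), prop. 2.1 and (1). ∎

**Proof of th. 6.1.** Suppose that $q\simeq q_\mu$. Then $N(\mu/\lambda)$ is a square, so $q\simeq q[\xi]$ for some $\xi\in H^1(k,M)$. For $\chi\in\mathcal B$, the sum of the $\langle\chi,\xi\rangle_v$ over all places is zero. It remains to see that the terms with $p\notin S$ vanish. If $\sigma_p$ is not special, then $\chi$ is trivial at $p$. If $\sigma_p$ is special, then $\xi$ is unramified at $p$ by lemma 6.2 (b), because $w(q)=0$ at $p$. As $\chi$ is also unramified, the term vanishes.

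We prove the converse in two steps.

*Step 1: a global class with the given localizations on $S$.* Call a pair $(\sigma,I)$, with $\sigma\in\Gamma_k$ and $I\in M^\sigma$, *admissible* if either $I\notin\{\emptyset,\Omega\}$, or $I=\Omega$ and $\sigma$ fixes $\sqrt\delta$. Such a pair defines a linear form $\chi\mapsto\chi(\sigma)\cdot I$ on $H_S$.

If $\sigma$ is not special, the sets $I$ with $(\sigma,I)$ admissible generate $M^\sigma$. Suppose that $\chi\in H_S$ is killed by all these linear forms. Then $\chi(\sigma)\in(\sigma-1)M'$ for every $\sigma$ that is not special. In particular $\chi$ vanishes on $\Gamma_{k'}$, and so $\chi\in\mathcal B$.

The linear form $\chi\mapsto\sum_{v\in S}\langle\chi,\xi_v\rangle_v$ on $H_S$ vanishes on $\mathcal B$. It is therefore the sum of the forms attached to finitely many admissible pairs $(\sigma_j,I_j)$. Choose distinct primes $p_j\notin S$ with $\sigma_{p_j}=\sigma_j$ on $k_S$. By (PT) there is $\xi\in H^1(k,M)$ that has localization $\xi_v$ for $v\in S$, has residue $I_j$ at $p_j$, and is unramified elsewhere.

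Call a prime $p\notin S$ *bad* for $\xi$ if $w(q[\xi])\ne0$ at $p$. The bad primes are exactly the places where $w(q[\xi])$ and $w(q)$ differ, so their number is even by Hilbert reciprocity. By lemma 6.2 (a) and (b),
$$\partial_p\xi\notin\{\emptyset,\Omega\}\quad\text{for every bad prime }p.\tag{2}$$

*Step 2: removing the bad primes.* Let $\xi$ be any global class that has the given localizations on $S$ and satisfies (2). Let $p\neq p'$ be two bad primes. By (2), the linear forms $J\mapsto\partial_p\xi\cdot J$ and $J\mapsto\partial_{p'}\xi\cdot J$ on $M$ are non-zero. A group is not the union of two proper subgroups, so there is $J\in M$ on which both take the value $1$.

Let $\Sigma$ be the union of $S$ and of the set of primes where $\xi$ ramifies. Let $\eta_p$ and $\eta_{p'}$ be the unramified classes with $\eta_p(\sigma_p)=\eta_{p'}(\sigma_{p'})=J$, and set $\eta_v=0$ for the other places $v\in\Sigma$. Choose a prime $s\notin\Sigma$ with
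$$\sigma_s=\tau_p\tau_{p'}\quad\text{on }k_\Sigma.$$
The elements $\tau_p$ and $\tau_{p'}$ act trivially on $M$ and $M'$. Hence $J\in M^{\sigma_s}$, and (1) gives
$$\sum_{v\in\Sigma}\langle\chi,\eta_v\rangle_v=\big(\chi(\tau_p)+\chi(\tau_{p'})\big)\cdot J=\chi(\sigma_s)\cdot J$$
for all $\chi\in H_\Sigma$. By (PT) there is $\eta\in H^1(k,M)$ that has localizations $\eta_v$ on $\Sigma$ and is unramified outside $\Sigma\cup\{s\}$.

The class $\xi+\eta$ agrees with $\xi$ at the places of $\Sigma$ other than $p$ and $p'$. By lemma 6.2 (c), neither $p$ nor $p'$ is bad for $\xi+\eta$. By lemma 6.2 (a), no prime outside $\Sigma\cup\{s\}$ is bad. The number of bad primes is again even, so $s$ is not bad either. Thus $\xi+\eta$ satisfies (2) and has two bad primes fewer than $\xi$.

Repeating this, we reach a class $\xi$ without bad primes. Then $q[\xi]$ and $q$ are isomorphic over every completion of $k$, hence over $k$ by the Hasse–Minkowski theorem. ∎

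**Corollary 6.3.** *Suppose that $\delta$ is a square or that $n$ is not a power of $2$. Suppose that for every place $v$ there is $u_v\in U(A\otimes k_v/k_v)$ with $q_{\lambda u_v}\simeq q$ over $k_v$. Then $q\simeq q_\mu$ for some $\mu\in A^*$.*

**Proof.** A special element acts on $\Omega$ either as an $n$-cycle or with exactly two cycles, both of odd length. So under our hypothesis no element of $G$ of $2$-power order is special. Restriction from a cyclic group to its Sylow $2$-subgroup is injective on cohomology with coefficients in $M'$. Hence every $\chi\in\mathcal B$ satisfies $\chi(\sigma)\in(\sigma-1)M'$ for all $\sigma$.

Let $E/k_v$ be a finite extension, and let $I\in M$ be fixed by $\Gamma_E$. By the above, the character $\sigma\mapsto\chi(\sigma)\cdot I$ of $\Gamma_E$ is trivial. The projection formula gives
$$\langle\chi,\mathrm{Cor}_{E/k_v}(z\otimes I)\rangle_v=0\quad\text{for all }z\in E^*.$$
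Thus elementary classes are orthogonal to $\mathcal B$. Apply th. 6.1 to elementary classes $\xi_v$ with $\bar\xi_v=u_v$. ∎

## §7. Symmetric matrices

**Theorem 7.1.** *Let $k$ be a number field, and let $f\in k[X]$ be monic of degree $n$. Then $f$ is the characteristic polynomial of a symmetric matrix over $k$ if and only if it satisfies conditions* (i), (ii) *and* (iii) *of the introduction.*

**Proof.** Set $A=A_f$. By prop. 1.1, we have to decide whether $q_\mu\simeq I_n$ for some $\mu\in A^*$. Let $\lambda_1\in A^*$ be as in lemma 1.2 (b).

Suppose that $\mu$ exists. Condition (i) is clear. If $n\equiv2\pmod4$, then $\det(q_{\lambda_1})=-1$, so $N(\mu/\lambda_1)\in-k^{*2}$. This is (ii). If (iii) failed at $v$, then by lemma 5.2 (b) the form $q_\mu$ would be similar to $q_{\lambda_1}$ over $k_v=\mathbf Q_2$, hence hyperbolic. This is impossible, since $I_4$ is anisotropic over $\mathbf Q_2$.

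Conversely, assume (i)–(iii). We choose $\lambda$ with $\det(q_\lambda)=1$ as follows.

- If $4$ divides $n$, take $\lambda=\lambda_1$.
- If $n$ is odd, take a suitable multiple of $\lambda_1$ by an element of $k^*$.
- If $n\equiv2\pmod4$, take $\lambda=\lambda_1x$ with $N(x)\in-k^{*2}$. This is possible by (ii).

If $n\le2$, then $q_\lambda$ is similar to $I_n$, and rescaling $\lambda$ finishes the proof. Let $n\ge3$. Then $\mathrm{disc}(I_n)$ is a square whenever $n$ is a power of $2$. By cor. 6.3, it suffices to find for each place $v$ an element $u\in U(A\otimes k_v/k_v)$ with $q_{\lambda u}\simeq I_n$ over $k_v$.

*Archimedean places.* There is nothing to prove at a complex place. At a real place, $A\otimes k_v=\mathbf R^n$ by (i). So $U=V_0$ by lemma 3.2, and we take $u=\lambda$.

*Finite places where $-1$ is not a square, when $n\equiv2\pmod 4$.* Here $\mathrm{disc}(I_n)=-1$, and lemma 4.1 applies.

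*The other non-dyadic places.* If $n\not\equiv2\pmod4$, then $q_\lambda$ is an orthogonal sum of forms $\langle\pm1\rangle$. Its Hasse invariant at $v$ is therefore zero, and we take $u=1$. If $n\equiv2\pmod4$, then $-1$ is a square in $k_v$. So $I_n$ is hyperbolic, and prop. 4.2 applies.

*The other dyadic places.* If $8$ divides $n$, then both $q_\lambda$ and $I_n$ are hyperbolic over $k_v$, and we take $u=1$. Otherwise we use th. 5.1. The case $k_v=\mathbf Q_2$, $n=6$ has already been treated, since $-1$ is not a square in $\mathbf Q_2$. The exceptional quartic case is excluded by (iii). So $A\otimes k_v$ is flexible, and lemma 4.1 applies. ∎

If $f$ has a factor of odd degree, then (ii) and (iii) hold automatically, and we recover the theorem of [B 68].

**Corollary 7.2.** *Let $n\ge1$. The following are equivalent:*

(a) *every monic $f\in\mathbf Q[X]$ of degree $n$ with real roots is the characteristic polynomial of a symmetric rational matrix;*

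(b) *$n\ne4$ and $n\not\equiv2\pmod4$.*

**Proof.** By th. 7.1, (b) implies (a). If $n\equiv2\pmod4$, then $(X^2-3)^{n/2}$ violates (ii).

For $n=4$, take $f=X^4-6X^2+2X+2$. Its values at $-3,-2,0,1,3$ alternate in sign, so its roots are real. It is Eisenstein at $2$, and for a root $\pi$ the element $f'(\pi)$ is $2$ times a unit. So $\mathbf Q_2(\pi)$ is totally ramified with discriminant exponent $4$. A tower of two ramified quadratic extensions of $\mathbf Q_2$ has discriminant exponent at least $6$. Hence $\mathbf Q_2(\pi)$ has no quadratic subfield, and $f$ violates (iii). ∎

## §8. Failure of the Hasse principle

Conditions (i) and (iii) are local, so the Hasse principle holds for Question 1 when $n\not\equiv2\pmod4$. The following example shows that it fails in general. The argument adapts the classical one for norms from biquadratic fields ([CF 67], Exercise 5).

**Proposition 8.1.** *The polynomial*
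$$f=(X^2-21)(X^2-93)(X^2-129)(X^4-1036X^2+7056)$$
*is the characteristic polynomial of a symmetric matrix over $\mathbf R$ and over every $\mathbf Q_p$, but not over $\mathbf Q$.*

**Proof.** The quartic factor is the minimal polynomial of $\sqrt{217}+\sqrt{301}$. Let $F=\mathbf Q(\sqrt{217},\sqrt{301})$. All the roots of $f$ are real.

The symbol $(21,-1)_p$ is non-zero only for $p=3$ and $p=7$. The number $93$ is a square in $\mathbf Q_7$, and $217$ and $301$ are squares in $\mathbf Q_3$. So $-1$ is a norm from $A_f\otimes\mathbf Q_p$ for every $p$, and this algebra has a scaled trace form of determinant $1$. If $-1$ is not a square in $\mathbf Q_p$, lemma 4.1 shows that $I_{10}$ is a scaled trace form. If $-1$ is a square, then $I_{10}$ is hyperbolic, and we use lemma 1.2 (b). This proves the local assertion.

Let $T$ be the set of places at which both $217$ and $301$ are squares. Define a homomorphism $\psi:\mathbf Q^*/\mathbf Q^{*2}\to\mathbf Z/2$ by
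$$\psi(x)=\sum_{v\in T}(21,x)_v.$$
We have $21\cdot93=9\cdot217$ and $21\cdot129=9\cdot301$. So $21$, $93$ and $129$ have the same square class at every $v\in T$, and $\psi$ vanishes on the norms from the three quadratic fields.

Next we check that $21$ is a square in $\mathbf Q_v(\sqrt{217},\sqrt{301})$ for every $v\notin T$. Note that $3$ and $\infty$ belong to $T$.

- If $v\neq7,31,43$, then $\mathbf Q_v(\sqrt{21})$ is unramified, and $\mathbf Q_v(\sqrt{217},\sqrt{301})$ is the unramified quadratic extension.
- If $v=7$, then $21$ and $217$ have the same square class.
- If $v=31$ or $v=43$, the field contains the unramified quadratic extension, because $301$ is a non-residue modulo $31$ and $217$ is a non-residue modulo $43$.

Hence, if $x$ is a norm from $F$, then $(21,x)_v=0$ for all $v\notin T$, and $\psi(x)=0$ by Hilbert reciprocity.

Finally $\psi(-1)\neq0$, since $3\in T$ and $7\notin T$. So $f$ violates condition (ii). ∎

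## Bibliography

[BF 15] E. Bayer-Fluckiger, Isometries of quadratic spaces, *J. Eur. Math. Soc.* **17** (2015).

[B 68] E. A. Bender, Characteristic polynomials of symmetric matrices, *Pacific J. Math.* **25** (1968).

[B 74] E. A. Bender, Characteristic polynomials of symmetric matrices II, *Linear and Multilinear Algebra* **2** (1974).

[BH 74] E. A. Bender and N. P. Herzberg, Characteristic polynomials of symmetric matrices III: some counterexamples, *Linear and Multilinear Algebra* **2** (1974).

[BG 14] M. Bhargava and B. H. Gross, Arithmetic invariant theory, in *Symmetry: representation theory and its applications*, Progr. Math. **257**, 2014.

[BGW 15] M. Bhargava, B. H. Gross and X. Wang, Arithmetic invariant theory II: pure inner forms and obstructions to the existence of orbits, in *Representations of reductive groups*, Progr. Math. **312**, 2015.

[Bo 96] M. Borovoi, The Brauer–Manin obstructions for homogeneous spaces with connected or abelian stabilizer, *J. reine angew. Math.* **473** (1996).

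[CF 67] J. W. S. Cassels and A. Fröhlich (eds.), *Algebraic number theory*, Academic Press, 1967.

[HW 20] Y. Harpaz and O. Wittenberg, Zéro-cycles sur les espaces homogènes et problème de Galois inverse, *J. Amer. Math. Soc.* **33** (2020).

[Kr 58] F. Krakowski, Eigenwerte und Minimalpolynome symmetrischer Matrizen in kommutativen Körpern, *Comment. Math. Helv.* **32** (1958).

[K 92] M. Krüskemper, On the scaled trace forms and the transfer of a number field extension, *J. Number Theory* **40** (1992).

[L 05] T. Y. Lam, *Introduction to quadratic forms over fields*, Graduate Studies in Mathematics **67**, Amer. Math. Soc., 2005.

[LW 92] D. B. Leep and A. R. Wadsworth, The Hasse norm theorem mod squares, *J. Number Theory* **42** (1992).

[M 69] J. Milnor, On isometries of inner product spaces, *Invent. Math.* **8** (1969).

[NSW 08] J. Neukirch, A. Schmidt and K. Wingberg, *Cohomology of number fields*, second edition, Springer, 2008.

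[PR 12] B. Poonen and E. Rains, Random maximal isotropic subspaces and Selmer groups, *J. Amer. Math. Soc.* **25** (2012).

[Sch 87] W. Scharlau, On trace forms of algebraic number fields, *Math. Z.* **196** (1987).

[Sp 59] T. A. Springer, On the equivalence of quadratic forms, *Indag. Math.* **21** (1959).

[W 86] W. C. Waterhouse, Scaled trace forms over number fields, *Arch. Math.* **47** (1986).
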